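\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{observation}[definition]{Observation}

\newcommand{\suc}{\mathrm{succ}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\bigO}{\mathcal{O}}

\title{Infinite subgame perfect equilibrium for arbitrary preferences:\\ from Borel games to finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Which preferences guarantee a subgame perfect equilibrium in infinite games in extensive form? Le Roux answered for linear orders and outcome functions in the Hausdorff difference hierarchy, and noted that partial orders escape his analysis. This article considers all Borel outcome functions and arbitrary preference relations over finitely many outcomes, held by players or by coalitions. It proves that if some Borel game has no subgame perfect equilibrium, then neither has some Muller game on a finite graph, with the same preferences and of at most doubly exponential size. As a consequence, it is decidable whether given preferences guarantee an equilibrium in every Borel game. The reduction to finite graphs and the decidability also hold within every regular family of games. The proof shows that absence of equilibrium always has a certificate whose memory is bounded independently of the outcome function. Finally, no finite list of forbidden patterns can replace the algorithm, already for two players with partial orders.
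\end{abstract}

\section{Introduction}

\noindent Many problems in verification and in economics involve agents who move in turn, forever, and who see all past moves. Such an interaction is a game on an infinite tree: every infinite path has an outcome, and every agent has a preference over the outcomes. A strategy profile is a subgame perfect equilibrium (SPE)~\cite{Selten65} if there is no node, reached or not, from which an agent can improve the outcome by changing her own moves. All strategies in this article are deterministic.

On finite trees SPE exist for real-valued payoffs~\cite{Kuhn53}, and more generally they are guaranteed exactly by the acyclic preferences~\cite{LR09}. On infinite trees the natural assumption is that the outcome function is Borel. Martin's determinacy theorem~\cite{Martin75} then provides Nash equilibria in great generality~\cite{Mertens87,LR13}. It also provides SPE when each player either wins or loses~\cite{Ummels06}, and when two players have opposite linear preferences over finitely many outcomes~\cite{LP14}. For semicontinuous payoffs, approximate SPE exist~\cite{FKMSSV10,PS11}.

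Yet SPE fail to exist in very simple games, such as the following \emph{stopping game} of Solan and Vieille~\cite{SV03}. Players $a$ and $b$ take turns, $a$ first, and each may stop or continue. The outcome is $y$ if $a$ stops, $z$ if $b$ stops, and $x$ if nobody ever does. There is no SPE when $z \prec_a y \prec_a x$ and $x \prec_b z \prec_b y$. Le Roux~\cite{LR15} called this pattern the SPE killer and asked which preferences guarantee an SPE. For finitely many outcomes and outcome functions in the Hausdorff difference hierarchy, he proved that the killer is the only obstacle for linear orders, and for two players with strict weak orders. He also showed that it is not the only obstacle for three players with strict weak orders, and that partial orders cannot be handled by extending them to strict weak orders.

Two restrictions thus remain in that work. One is topological: the difference hierarchy lies within $\Delta^0_2$, so it does not even contain the B\"uchi objectives. The other is order-theoretic. Preferences that are not strict weak orders arise as soon as a player has several criteria, ignores gains below some $\varepsilon$, or is really a coalition.

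This article lifts both restrictions. Let finitely many outcomes be given, with an arbitrary binary relation for each player and possibly for some coalitions. Call \emph{Muller game} a game on a finite graph whose outcome depends only on the set of vertices visited infinitely often. The contribution is three-fold.
\begin{itemize}
\item The preferences yield an SPE in every Borel game, on every tree, if and only if they do so in every Muller game of at most doubly exponential size. This is decidable in doubly exponential time (Theorem~\ref{thm:main}).
\item The reduction to Muller games and the decidability persist when the tree and the permitted outcomes are subject to any regular constraint (Theorem~\ref{thm:families}). In particular Le Roux's question is decidable for arbitrary preferences in its original setting, too (Corollary~\ref{cor:diff}).
\item Two simpler kinds of answer are ruled out. For two players with partial orders, no finite list of forbidden patterns characterizes existence (Proposition~\ref{prop:twisted}). On a fixed graph, existence throughout the difference hierarchy does not imply existence for Borel outcome functions (Proposition~\ref{prop:gap}).
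\end{itemize}

The proof uses a win-lose game in which a Prover builds an SPE and a Challenger tests it. If there is no SPE, Borel determinacy gives Challenger a winning strategy, but says nothing about its memory. The usual finite-memory theorems do not apply, because no finite automaton computes the outcome. The main step (Lemma~\ref{lem:memory}) nevertheless compresses Challenger's strategy into a bounded amount of information per node, by a rule that never looks at the outcome function. One may then discard the outcome function and ask only whether the compressed strategy would win for \emph{some} outcome on each play. This is a question about finite automata.

The characterization obtained is algorithmic, and no claim is made that its complexity is optimal. It also remains open whether the gap of Proposition~\ref{prop:gap} can occur when only the preferences are fixed.

Section~\ref{sec:tb} gives the definitions and the quoted results. Section~\ref{sec:memory} bounds Challenger's memory. Section~\ref{sec:main} treats all games over given preferences, and Section~\ref{sec:families} treats regular families.

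\paragraph{Related works} Prover--Challenger games for SPE are due to Flesch and Predtetchinski~\cite{FP17}, for Borel payoffs with finite range, and to Meunier~\cite{Meunier16}. Bruy\`ere, Grandmont, Meunier and Raskin~\cite{BGMR26} extended them to arbitrary preference relations, and proved that constrained SPE existence in a given $\omega$-regular game is EXPTIME-complete. Definition~\ref{def:spe-verifier} is their game, adapted to coalitions and to Borel outcomes. These works analyse one given game, whereas the question here quantifies over all trees and all Borel outcome functions. If only finite deviations are allowed, equilibria always exist for linear preferences over finitely many outcomes~\cite{FKMSSV10,BLPR17}.

Two classical ideas enter Lemma~\ref{lem:memory}: the latest appearance record~\cite{GH82}, and the lexicographic selection of runs used to determinize B\"uchi automata~\cite{MS95,KW08}.

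On the binary tree, the existence statements studied here are sentences of monadic second-order logic with quantifiers over Borel sets of branches. Shelah~\cite{Shelah75} conjectured that this logic is decidable, and Manthe~\cite{Manthe24} proved the analogous conjecture for the real line. Boja\'nczyk, Casares, Manthe and Parys~\cite{BCMP26} reduced the tree case to a conjecture on finite-memory determinacy, of which they proved restricted cases. Lemma~\ref{lem:memory} is a finite-memory statement in that spirit, for one player and one kind of winning condition, and it may overlap with those cases. Its proof is self-contained, and nothing below depends on either conjecture.

\section{Technical background}\label{sec:tb}

\noindent A \emph{tree} is a non-empty prefix-closed set $T$ of finite sequences, over an arbitrary set, in which every node $\gamma$ has a non-empty set $\suc(\gamma)$ of one-letter extensions. The prefix order is written $\sqsubseteq$. The \emph{plays} are the infinite sequences whose prefixes are all in $T$. They form the space $[T]$, whose basic open sets consist of the plays through a given node. A leaf is simulated by a node below which the outcome is constant.

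\begin{definition}[Preference system, game]
A preference system $P$ consists of non-empty finite sets $A$ (of players) and $O$ (of outcomes), a set $\mathcal{B}$ of non-empty subsets of $A$ (the coalitions that may deviate), and a binary relation $\prec_B$ over $O$ for each $B\in\mathcal{B}$. Its size is $|A| + (|\mathcal{B}|+1)|O|$.

A game over $P$ consists of a tree $T$, an owner function $\own: T\to A$, and an outcome function $v:[T]\to O$. It is Borel if every $v^{-1}(x)$ is Borel.
\end{definition}

\begin{definition}[Profile, deviation, SPE]\label{def:spe}
A profile is a function $s$ with $s(\gamma)\in\suc(\gamma)$ for all $\gamma\in T$. The value $\val_s(\gamma)$ is the outcome of the play that passes through $\gamma$ and follows $s$ from there on. For $B\subseteq A$, a $B$-deviation from $s$ at $\gamma$ is a play through $\gamma$ that follows $s$ at each of its nodes $\delta\sqsupseteq\gamma$ with $\own(\delta)\notin B$. The profile $s$ is an SPE if there are no $\gamma\in T$, $B\in\mathcal{B}$ and $B$-deviation $p$ at $\gamma$ such that $\val_s(\gamma)\prec_B v(p)$.
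\end{definition}

\noindent When $\mathcal{B}$ consists of the singletons, this is the usual notion. Adding the coalition $A$, with Pareto dominance as its relation, gives the global-Pareto SPE of~\cite{LR15}. Other choices of $\mathcal{B}$ give equilibria that resist joint deviations.

\begin{definition}[Labelled tree, Muller game]
A ranked alphabet is a finite set $\Gamma$ of labels, each label $c$ having an owner in $A$ and an arity $k(c)\geq 1$. A $\Gamma$-tree is a tree over $\mathbb{N}$ with nodes labelled in $\Gamma$, such that a node $\gamma$ with label $c$ has the successors $\gamma 0,\dots,\gamma (k(c)-1)$. A node belongs to the owner of its label. The trace of a play $p_0p_1\dots$ is the word $(c_0,p_0)(c_1,p_1)\dots$, where $c_t$ labels the prefix of length $t$.

A Muller game is a game on the labelled tree obtained by unfolding a finite labelled graph from an initial vertex, such that the outcome of a play depends only on the set of vertices that it visits infinitely often.
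\end{definition}

\noindent The outcome sets of a Muller game are finite Boolean combinations of $\Sigma^0_2$ sets, so Muller games are Borel. Theorem~\ref{thm:quoted} below collects the main published results that are used. MSO stands for monadic second-order logic, with set quantifiers ranging over sets of nodes.

\begin{theorem}\label{thm:quoted}
\mbox{}
\begin{enumerate}
\item\label{q:martin} \textup{(\cite{Martin75}, \cite[Theorem 20.5]{Kechris95})} In a two-player win-lose game of perfect information, with arbitrary sets of moves and a Borel winning set, one player has a winning strategy.
\item\label{q:det} \textup{(\cite{Piterman07})} A non-deterministic B\"uchi word automaton with $m$ states can be turned into a deterministic parity automaton for the same language, or for its complement, with $2^{\bigO(m\log m)}$ states and $\bigO(m)$ priorities. The time needed is polynomial in this bound and in the size of the alphabet.
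\item\label{q:rabin-game} \textup{(\cite{EJ99,PP06})} Consider a win-lose game on a finite graph with $m$ edges, where the objective of the first player is a Rabin condition with $k$ pairs. If she wins, she has a positional winning strategy. The winner and such a strategy are computable in time $(mk)^{\bigO(k)}$.
\item\label{q:rabin} \textup{(\cite{Rabin69}, see \cite{Thomas97})} It is decidable whether an MSO-definable set of $\Gamma$-trees is empty. If it is not, it contains the unfolding of a finite graph. For every $\omega$-regular language $L$, the property that all plays have their trace in $L$ is effectively MSO-definable.
\end{enumerate}
\end{theorem}

\section{Refutations with bounded memory}\label{sec:memory}

\noindent Definition~\ref{def:verifier} below isolates the feature of SPE that matters here. Prover makes promises of the form ``the outcome will not be $x$''. Promises may lapse, and she is held only to those that eventually never lapse.

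\begin{definition}[Verifier]\label{def:verifier}
A verifier for a tree $T$ consists of
\begin{itemize}
\item a finite set $M$ of memory states and a non-empty subset $M_0\subseteq M$;
\item a non-empty finite set $\Lambda$ of promises, each having a target in $O$;
\item a non-empty set $I(\gamma)$ of proposals for each node $\gamma$;
\item a non-empty set $\nxt(\gamma,m,u,\delta)\subseteq 2^\Lambda\times M$ for all $\gamma\in T$, $m\in M$, $u\in I(\gamma)$ and $\delta\in\suc(\gamma)$.
\end{itemize}
Given $v:[T]\to O$, the verification game starts at the root, with a memory state that Prover picks in $M_0$. In a round at node $\gamma$ with memory $m$, Prover picks $u\in I(\gamma)$, Challenger picks $\delta\in\suc(\gamma)$, and Prover picks $(K,m')\in\nxt(\gamma,m,u,\delta)$. The round is said to carry the promises in $K$, and the game goes on at $\delta$ with memory $m'$.

An infinite sequence of rounds is called a match. It determines a play $p\in[T]$. A promise is permanent if all but finitely many rounds carry it. Challenger wins the match if some permanent promise has target $v(p)$, and Prover wins otherwise.
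\end{definition}

\noindent To verify an SPE, Prover must be truthful about the values, and no coalition must do better. One device handles both requirements. Let $\mathcal{B}_0:=\mathcal{B}\cup\{\emptyset\}$, and let $o\prec_\emptyset x$ mean $o\neq x$. The only $\emptyset$-deviation at a node is the play that follows the profile, so replacing $\mathcal{B}$ with $\mathcal{B}_0$ in Definition~\ref{def:spe} changes nothing.

\begin{definition}[SPE verifier]\label{def:spe-verifier}
The SPE verifier of a game has the promises $\Lambda:=\mathcal{B}_0\times O$, where $(B,x)$ has target $x$. For $o\in O$ let $U(o):=\{(B,x)\in\Lambda\mid o\prec_B x\}$. Let $M:=2^\Lambda$ and $M_0:=\{U(o)\mid o\in O\}$ and $I(\gamma):=\suc(\gamma)$. Finally
\[
\nxt(\gamma,F,u,\delta):=
\begin{cases}
\{(F,F)\} & \text{if }\delta=u,\\
\{(K,K\cup U(o))\mid o\in O\} & \text{if }\delta\neq u,\text{ where }K:=\{(B,x)\in F\mid \own(\gamma)\in B\}.
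\end{cases}
\]
When Prover's choice involves $U(o)$, at the start or in the second case, she is said to announce $o$.
\end{definition}

\begin{lemma}\label{lem:verif}
A game has an SPE if and only if Prover has a winning strategy for its SPE verifier.
\end{lemma}

\begin{proof}
Let $s$ be an SPE. Let Prover propose $s(\gamma)$ at $\gamma$, and let her announce the value under $s$ of the node just reached whenever she has to announce. The following holds by induction on the rounds. If $(B,x)$ is in the memory at node $\gamma$, there is $\beta\sqsubseteq\gamma$ such that $\val_s(\beta)\prec_B x$ and the path from $\beta$ to $\gamma$ follows $s$ at the nodes whose owner is not in $B$. Indeed $\beta=\gamma$ works for a promise that was just added, and a round that carries $(B,x)$ either follows $s$ or starts at a node whose owner is in $B$. So if $(B,x)$ is permanent, the play $p$ is a $B$-deviation at some $\beta$ with $\val_s(\beta)\prec_B x$. Since $s$ is an SPE, $v(p)\neq x$. Hence Prover wins.

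Conversely, fix a winning strategy for Prover. Challenger's moves are just the successive nodes, so each node $\gamma$ is reached by exactly one sequence of rounds consistent with this strategy. Let $s(\gamma)$ be Prover's next proposal, and let $o(\gamma)$ be her latest announcement. The memory at $\gamma$ includes $U(o(\gamma))$. Let $B\in\mathcal{B}_0$ and let $p$ be a $B$-deviation from $s$ at $\gamma$. If $o(\gamma)\prec_B v(p)$, the match along $p$ carries $(B,v(p))$ in all rounds from $\gamma$ on, and Prover loses. Therefore $o(\gamma)\prec_B v(p)$ is false. For $B=\emptyset$ this says that $o(\gamma)=\val_s(\gamma)$, and for $B\in\mathcal{B}$ it then says that $s$ is an SPE.
\end{proof}

\noindent Let us now fix an arbitrary verifier. Challenger will remember which promises have been carried for the longest time.

\begin{definition}[Ranking, depth, refutation]
A ranking is a list of all the promises, without repetition. Every match starts with the same fixed ranking. After a round that carries $K$, the new ranking lists first the elements of $K$ and then the others, each group in its previous order. The depth of the round is the largest $k$ such that the first $k$ entries of the previous ranking are all in $K$.

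Let $Q$ be the set of pairs made of a memory state and a ranking, so $|Q|=|M|\cdot|\Lambda|!$. A position is a pair $(\gamma,q)\in T\times Q$. A refutation is a winning strategy for Challenger whose answer $\sigma(\gamma,q,u)$ depends only on the current position and the current proposal.
\end{definition}

\begin{observation}\label{obs:ranking}
Let $j$ be the $\liminf$ of the depths in a match. The first $j$ entries of the ranking are eventually constant, and they are exactly the permanent promises.
\end{observation}

\begin{proof}
A round of depth at least $j$ carries the first $j$ entries and leaves them in place. Conversely, the place of a promise does not increase in a round that carries it. So the place of a permanent promise is eventually constant, say equal to $k$. From then on every round also carries the $k-1$ entries before it, whence $k\leq j$.
\end{proof}

\noindent Lemma~\ref{lem:memory} below is the main step. When several histories reach the same position, Challenger pretends that he is in the one where highly ranked promises lapsed earliest. He may have to change his pretence infinitely often, so the match actually played need not be consistent with his original strategy. It will still have all the permanent promises of some match that is.

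\begin{lemma}\label{lem:memory}
For every verifier and every outcome function, if Challenger has a winning strategy, there is a refutation.
\end{lemma}

\begin{proof}
Let $\tau$ be a winning strategy for Challenger. A \emph{history} of length $t$ is an initial choice of Prover followed by $t$ rounds in which Challenger obeys $\tau$. For such a history $h$ and $1\leq i\leq|\Lambda|$, let $e_i(h)\in\{0,1\}^t$ have a $1$ exactly at the rounds of depth less than $i$. Let $e(h)$ be the concatenation $e_1(h)e_2(h)\cdots e_{|\Lambda|}(h)$. Words of equal length are compared lexicographically, with $0<1$.

\emph{The strategy.} Let us select some histories, called leaders, by induction on the length. All histories of length $0$ are leaders. Given a position at distance $t+1$ from the root, consider the histories that end in this position and extend a leader of length $t$ by one round. If there are any, choose one with greatest $e$ as the leader of the position. This is possible since $e$ takes finitely many values on them. Every position has at most one leader, and every prefix of a leader is a leader. Let $\sigma(\gamma,q,u)$ be the answer of $\tau$ to the proposal $u$ after the leader of $(\gamma,q)$. If there is no such leader, the answer is arbitrary.

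Let $\rho$ be a match consistent with $\sigma$, with rounds $\rho_0,\rho_1,\dots$ and play $p$. Let $(\gamma_t,q_t)$ be its position before round $\rho_t$. By induction on $t$, this position has a leader $h_t$. Indeed, if $h_t$ exists, then $h_t\rho_t$ is a history by definition of $\sigma$, and it ends in $(\gamma_{t+1},q_{t+1})$. The last round of $h_t\rho_t$ has the same depth as $\rho_t$ has in $\rho$, and the choice of the leaders gives
\begin{equation}\label{eq:leader}
e(h_t\rho_t)\leq e(h_{t+1})\qquad\text{for all }t.
\end{equation}

\emph{A match consistent with $\tau$.} At most $|Q|$ leaders end at each node of $p$. By K\"onig's lemma there is a match $\rho^*$ whose every finite prefix $h^*_r$, of length $r$, is a prefix of $h_t$ for infinitely many $t$. This match is consistent with $\tau$ and its play is $p$. So it has a permanent promise with target $v(p)$, and it suffices to prove that every permanent promise of $\rho^*$ is permanent in $\rho$.

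Let $j$ be the $\liminf$ of the depths in $\rho^*$. By Observation~\ref{obs:ranking}, $j\geq 1$. Fix $r_0$ such that all rounds of $\rho^*$ after $h^*_{r_0}$ have depth at least $j$. The permanent promises of $\rho^*$ are the first $j$ entries of the ranking at the end of $h^*_{r_0}$.

\emph{Claim: for $1\leq i\leq j$, the equality $e_i(h_t\rho_t)=e_i(h^*_{t+1})$ holds for all large $t$.}

Let us proceed by induction on $i$, and let $t_0$ be such that the equality holds for all $i'<i$ and $t\geq t_0$. For such $i'$ and $t$, removing the last letter from the equality at $t+1$ gives $e_{i'}(h_{t+1})=e_{i'}(h^*_{t+1})=e_{i'}(h_t\rho_t)$. So the two sides of~(\ref{eq:leader}) agree on their first $i-1$ blocks, and
\begin{equation}\label{eq:block}
e_i(h_t\rho_t)\leq e_i(h_{t+1})\qquad\text{for all }t\geq t_0.
\end{equation}
Fix $r$. By~(\ref{eq:block}), the prefix of length $r$ of $e_i(h_t)$ is non-decreasing in $t$ for $t\geq\max(r,t_0)$. It equals $e_i(h^*_r)$ for infinitely many $t$. Therefore it is at most $e_i(h^*_r)$ throughout that range, and it equals $e_i(h^*_r)$ for all large $t$.

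The first of these facts, for $r=t+1$, combines with~(\ref{eq:block}) into $e_i(h_t\rho_t)\leq e_i(h^*_{t+1})$ for all $t\geq t_0$. The second, for $r=r_0$, shows that these two words have the same first $r_0$ letters when $t$ is large. All later letters of $e_i(h^*_{t+1})$ are $0$, because $i\leq j$. So the inequality is an equality, which proves the claim.

\emph{Conclusion.} By the claim for $i=j$, when $t$ is large all rounds of $h_t\rho_t$ after the first $r_0$ have depth at least $j$. In particular $\rho_t$ has depth at least $j$ for all large $t$, so from some point on the first $j$ entries of the ranking in $q_t$ are permanent in $\rho$. Choose $t$ beyond this point, large enough for the claim, and such that $h^*_{r_0}$ is a prefix of $h_t$. The rounds of $h_t$ after $h^*_{r_0}$ leave the first $j$ entries in place, and $h_t$ ends in $(\gamma_t,q_t)$. So the first $j$ entries in $q_t$ are the permanent promises of $\rho^*$. Hence Challenger wins $\rho$.
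\end{proof}

\begin{corollary}\label{cor:refutation}
For every verifier and every Borel outcome function, either Prover has a winning strategy or there is a refutation. In particular a Borel game has no SPE if and only if its SPE verifier has a refutation.
\end{corollary}

\begin{proof}
The play depends continuously on the match, and the matches in which a given promise is permanent form a countable union of closed sets. So Challenger's winning set is Borel. Apply Theorem~\ref{thm:quoted}.\ref{q:martin} and Lemmas~\ref{lem:memory} and~\ref{lem:verif}.
\end{proof}

\noindent On a $\Gamma$-tree, let us identify the successors of a node with the directions $0,\dots,k(c)-1$. A verifier is \emph{uniform} if the sets of proposals are finite, and if $I$ and $\nxt$ depend on the node only through its label. The same uniform verifier then applies to all $\Gamma$-trees. The SPE verifier is uniform.

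For a uniform verifier, a candidate refutation is an \emph{annotation} of the tree: each node with label $c$ receives a function from $Q\times I(c)$ to $\{0,\dots,k(c)-1\}$. There are finitely many such functions, so an annotated tree is again a tree over a ranked alphabet. Its traces are called annotated traces.

\begin{lemma}\label{lem:languages}
Given a uniform verifier, let $m:=|Q|(|\Lambda|+1)$. For each $x\in O$ one can compute a deterministic parity automaton, with $2^{\bigO(m\log m)}$ states and $\bigO(m)$ priorities, whose language $L_x$ has the following property. For every $\Gamma$-tree and every outcome function $v$, an annotation is a refutation if and only if the annotated trace of every play $p$ belongs to $L_{v(p)}$.
\end{lemma}

\begin{proof}
Consider a word $(c_t,\sigma_t,i_t)_{t\in\mathbb{N}}$ of labels, annotations and directions. A \emph{thread} of this word is a sequence $(q_t,u_t,K_t)_{t\in\mathbb{N}}$ with $q_t=(m_t,\ell_t)\in Q$, such that $m_0\in M_0$, the ranking $\ell_0$ is the initial one, and for all $t$:
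\[
u_t\in I(c_t),\qquad \sigma_t(q_t,u_t)=i_t,\qquad (K_t,m_{t+1})\in\nxt(c_t,m_t,u_t,i_t),
\]
and $\ell_{t+1}$ is the update of $\ell_t$ by $K_t$. Let $L_x$ consist of the words in each of whose threads some promise with target $x$ belongs to almost all $K_t$. The threads of the annotated trace of $p$ correspond to the matches with play $p$ in which Challenger obeys the annotation. This gives the stated property.

A B\"uchi automaton with at most $m$ states recognizes the complement of $L_x$. It guesses a thread and cycles through the promises with target $x$, waiting for each in turn to be missing from $K_t$. It accepts if it completes infinitely many cycles. Theorem~\ref{thm:quoted}.\ref{q:det} concludes.
\end{proof}

\section{Many players with arbitrary preferences}\label{sec:main}

\noindent Lemma~\ref{lem:languages} needs bounded branching, while the trees of Borel games may have any cardinality. Bounded memory removes this difficulty as well, because a refutation needs only boundedly many successors at each node.

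\begin{lemma}\label{lem:binary}
Let a Borel game over $P$, with tree $T$ and outcome function $v$, have no SPE. Then some game over $P$ on the tree $\{0,1\}^*$ has no SPE, and its outcome function is $v\circ\varphi$ for a continuous $\varphi:\{0,1\}^\omega\to[T]$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a refutation, by Corollary~\ref{cor:refutation}. For each position $(\gamma,q)$ let us define a set $C(\gamma,q)$ of one or two successors of $\gamma$. If $\sigma(\gamma,q,u)=u$ for all $u$, any singleton will do. Otherwise choose $\delta_0$ such that $\delta_1:=\sigma(\gamma,q,\delta_0)$ differs from $\delta_0$. Let $\delta_2:=\sigma(\gamma,q,\delta_1)$ and $C(\gamma,q):=\{\delta_1,\delta_2\}$, and modify $\sigma$ at this position so that it answers $\delta_1$ to every proposal $u\neq\delta_1$.

The modified strategy is still a refutation. Indeed, in a match consistent with it, replace each such proposal $u$ with $\delta_0$. This changes neither the play nor the carried promises nor the positions, and it yields a match consistent with the original $\sigma$.

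Let $T'\subseteq T$ be the tree in which the successors of $\gamma$ are the elements of $\bigcup_{q\in Q}C(\gamma,q)$. The modified strategy answers proposals in $T'$ with nodes of $T'$. So it is a refutation for the game restricted to $T'$, which therefore has no SPE by Lemma~\ref{lem:verif}.

Choose $D$ with $2^D\geq 2|Q|$, and for each $\gamma\in T'$ choose a surjection from $\{0,1\}^D$ onto the successors of $\gamma$ in $T'$. Decoding block by block defines a map $\varphi:(\{0,1\}^D)^*\to T'$, which extends continuously to plays. For $\alpha\in(\{0,1\}^D)^*$ and $|w|<D$, give the node $\alpha w$ to the owner of $\varphi(\alpha)$. With the outcome function $v\circ\varphi$, this is a game on $\{0,1\}^*$.

Towards a contradiction let $s$ be an SPE of this game. Let us define recursively a profile $s'$ on $T'$ and a code $\iota(\gamma)$ for each $\gamma\in T'$, the root being coded by the root. Following $s$ for $D$ steps from $\iota(\gamma)$ leads to a node $\iota(\gamma)w$. Let $s'(\gamma):=\varphi(\iota(\gamma)w)$, and let $\iota(\gamma)w$ be its code. For any other successor $\delta$ of $\gamma$, let $\iota(\delta)$ be any $\iota(\gamma)w'$ that $\varphi$ maps to $\delta$. Then $\val_{s'}(\gamma)=\val_s(\iota(\gamma))$. Moreover $\iota$ maps each $B$-deviation from $s'$ at $\gamma$ to a $B$-deviation from $s$ at $\iota(\gamma)$ with the same outcome. So $s'$ is an SPE on $T'$, a contradiction.
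\end{proof}

\noindent Theorem~\ref{thm:main} below is the main result.

\begin{theorem}\label{thm:main}
There is a bound $f(n)=2^{2^{\bigO(n\log n)}}$ such that the following are equivalent for every preference system $P$ of size $n$.
\begin{enumerate}
\item\label{m:borel} Every Borel game over $P$ has an SPE.
\item\label{m:muller} Every Muller game over $P$ with at most $f(n)$ vertices, each with two outgoing edges, has an SPE.
\end{enumerate}
Whether they hold is decidable in time $2^{2^{\bigO(n\log n)}}$.
\end{theorem}

\begin{proof}
Let $\Gamma:=A$, where each label is its own owner and has arity $2$. The SPE verifier has $|Q|\leq 2^n\,n!$. So the automata for the languages $L_x$ of Lemma~\ref{lem:languages} have $2^{2^{\bigO(n\log n)}}$ states and $2^{\bigO(n\log n)}$ priorities. Their product also has $2^{2^{\bigO(n\log n)}}$ states, and this defines $f(n)$.

Consider the following win-lose game on this product. In each round Designer picks an owner and a function $Q\times\{0,1\}\to\{0,1\}$, her opponent picks a direction, and all the automata read the resulting letter. Designer wins if at least one of them accepts. Her objective is a disjunction of parity conditions, hence a Rabin condition with $2^{\bigO(n\log n)}$ pairs, and she has $|A|\,4^{|Q|}$ choices per round. By Theorem~\ref{thm:quoted}.\ref{q:rabin-game} the winner is computable within the stated time. Since \ref{m:borel} implies \ref{m:muller}, it remains to prove that Designer wins if \ref{m:borel} fails, and that \ref{m:muller} fails if Designer wins.

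Assume that \ref{m:borel} fails. By Lemma~\ref{lem:binary} some Borel game on $\{0,1\}^*$ has no SPE, and by Corollary~\ref{cor:refutation} it has a refutation. Let Designer follow her opponent's directions down this tree, and play the owner and the annotation of the current node. By Lemma~\ref{lem:languages} the resulting word is in $L_{v(p)}$, where $p$ is the sequence of directions. So she wins.

Assume that Designer wins, and fix a positional winning strategy. It assigns an owner and an annotation to each state of the product, and the two directions then give two outgoing edges. Unfold this graph from the initial state. The annotated trace of each play lies in some $L_x$, and the set of these $x$ depends only on the vertices that the play visits infinitely often. Let the outcome of the play be the first such $x$, in some fixed order on $O$. This is a Muller game with at most $f(n)$ vertices. By Lemma~\ref{lem:languages} its annotation is a refutation, so by Lemma~\ref{lem:verif} it has no SPE.
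\end{proof}

\noindent When only individuals may deviate, the theorem also covers infinite sets of players. There are finitely many relations over $O$, so let us merge all the players who have the same one. Every deviation of an original player is a deviation of the merged player, so an SPE of the merged game is an SPE of the original game. It thus suffices to test the system that has one player for each relation.

Corollary~\ref{cor:epsilon} below applies the theorem to real payoffs, possibly with infinite range. For outcomes in $\mathbb{R}^A$, an $\varepsilon$-SPE is an SPE for the individual preferences defined by $x\prec_a y$ iff $y_a>x_a+\varepsilon$. These relations are usually not strict weak orders.

\begin{corollary}\label{cor:epsilon}
For a finite set $A$ and a non-empty bounded $X\subseteq\mathbb{R}^A$, let $\varepsilon(X)$ be the infimum of the $\varepsilon\geq 0$ such that every game with a Borel payoff function into $X$ has an $\varepsilon$-SPE. The infimum is the same if only Muller games are considered. If $X$ is a finite set of rational vectors, $\varepsilon(X)$ is computable from $X$.
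\end{corollary}

\begin{proof}
Assume that all Muller games with payoffs in $X$ have an $\varepsilon$-SPE, and let $\eta>0$. Choose a finite $O\subseteq X$ and a Borel map from $X$ to $O$ that changes each coordinate by at most $\eta$. Composing a Borel payoff function with this map gives a game that has an $\varepsilon$-SPE, by Theorem~\ref{thm:main}. This profile is an $(\varepsilon+2\eta)$-SPE of the original game, which proves the first claim. If $X$ is finite, the relations change only when $\varepsilon$ reaches one of the numbers $|x_a-y_a|$. So $\varepsilon(X)$ is the least of these numbers that passes the test of Theorem~\ref{thm:main}.
\end{proof}

\noindent For linear orders and the difference hierarchy, one forbidden pattern on three outcomes is a complete test~\cite{LR15}. Proposition~\ref{prop:twisted} below shows that partial orders have obstacles of unbounded size. The case $k=1$ is the SPE killer.

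\begin{proposition}\label{prop:twisted}
Let $k\geq 1$, and consider $3k$ outcomes $x_i,y_i,z_i$ with $i\in\mathbb{Z}/k\mathbb{Z}$. Let the preferences of two players $a$ and $b$ be the strict partial orders generated by
\[
z_i\prec_a y_i\prec_a x_{i+1}\qquad\text{and}\qquad x_i\prec_b z_i\prec_b y_i.
\]
\begin{enumerate}
\item Some game in which each outcome set is open or closed has no SPE.
\item Every game in which one of the $x_j$ does not occur has an SPE.
\end{enumerate}
Hence the pairs of strict partial orders that guarantee an SPE are not characterized by finitely many forbidden finite patterns, either for Borel games or in the difference hierarchy.
\end{proposition}

\begin{proof}
1. At the root, let $a$ choose among $k$ copies of the stopping game, where copy $i$ has the outcomes $x_i,y_i,z_i$. Assume that there is an SPE, and consider a node of $a$ in copy $i$. Its value is not $z_i$, since $a$ could stop. It is not $x_i$, since $b$ would then gain by stopping at the next node. So it is $y_i$, and consequently $b$ never stops. The value at the root is thus some $y_i$, whereas $a$ can obtain $x_{i+1}$ by entering copy $i+1$ and never stopping. This is a contradiction.

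2. Once $x_j$ is removed, both preferences are included in the single linear order
\[
z_j<y_j<x_{j+1}<z_{j+1}<y_{j+1}<\dots<x_{j-1}<z_{j-1}<y_{j-1}.
\]
Go through the nodes by increasing length. Whenever the profile is not yet defined at a node, choose a play through it with $<$-greatest outcome, and let the profile follow this play from that node on. The value of every node is then the $<$-greatest outcome of its subgame, so the profile is an SPE.

Finally, suppose that patterns with fewer than $k$ outcomes characterize existence. By 1, the preferences above contain such a pattern. The outcomes of this occurrence then support a game without SPE, yet they miss some $x_j$, contradicting 2.
\end{proof}

\section{Regular families of games}\label{sec:families}

\noindent In applications the preferences are often not the only data. The order of the moves may be prescribed, or the whole graph, or the outcomes of some plays. Definition~\ref{def:family} below covers such constraints.

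\begin{definition}[Regular family]\label{def:family}
A regular family consists of a ranked alphabet $\Gamma$, an MSO-definable set $\mathcal{R}$ of $\Gamma$-trees, and an $\omega$-regular language $W_x$ for each $x\in O$. Its members are the games on trees of $\mathcal{R}$ in which the trace of every play $p$ belongs to $W_{v(p)}$.
\end{definition}

\begin{theorem}\label{thm:families}
Let a regular family and a uniform verifier be given. Prover has a winning strategy for every Borel member if and only if she has one for every member that is a Muller game, and this is decidable. In particular, for every preference system, all Borel members have an SPE if and only if all Muller members do, and this is decidable.
\end{theorem}

\begin{proof}
Let $L'_x$ consist of the words of $L_x$ that belong to $W_x$ once their annotations are erased. Let $\mathcal{X}$ be the set of annotated trees whose underlying $\Gamma$-tree is in $\mathcal{R}$ and whose annotated traces all lie in $\bigcup_x L'_x$. By Theorem~\ref{thm:quoted}.\ref{q:rabin}, $\mathcal{X}$ is MSO-definable and its emptiness is decidable.

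If Prover has no winning strategy for some Borel member, Corollary~\ref{cor:refutation} and Lemma~\ref{lem:languages} provide an element of $\mathcal{X}$.

Conversely, if $\mathcal{X}$ is non-empty, it contains the unfolding of a finite graph. Take the product of this graph with deterministic parity automata for the $L'_x$, which does not change the unfolding. Give each play the first outcome $x$ such that its annotated trace is in $L'_x$. This outcome depends only on the vertices of the product that are visited infinitely often. So the game is a Muller game and a member of the family, and its annotation is a refutation by Lemma~\ref{lem:languages}.

The statement on SPE follows by Lemma~\ref{lem:verif}.
\end{proof}

\noindent Other solution concepts are obtained by small changes to Definition~\ref{def:spe-verifier}. Restricting $M_0$ constrains the outcome of the equilibrium. Replacing $K\cup U(o)$ with $K$ gives Nash equilibrium. For simultaneous moves, a label specifies finite action sets and a map from action profiles to successors. Prover then proposes action profiles, and a promise $(B,x)$ in the memory is carried when $B$ alone can bring about the successor that Challenger picked.

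Corollary~\ref{cor:diff} below returns to the setting of~\cite{LR15}, now for arbitrary preferences. It also shows that the transfinite levels of the difference hierarchy produce no new obstacle. Two standard facts are used~\cite[22.E]{Kechris95}: the difference hierarchy of the open sets is closed under continuous preimages, and in $\{0,1\}^\omega$ it equals $\Delta^0_2$.

\begin{corollary}\label{cor:diff}
For a preference system $P$ the following are equivalent, and decidable.
\begin{enumerate}
\item Every game over $P$ whose outcome sets lie in the difference hierarchy has an SPE.
\item Every Muller game over $P$ whose outcome sets are finite Boolean combinations of open sets has an SPE.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:binary}, the first assertion may be restricted to games on $\{0,1\}^*$ with $\Delta^0_2$ outcome sets. These are exactly the games whose nodes can be marked with outcomes so that, along every play $p$, the marks are eventually equal to $v(p)$. Indeed, such marks make all outcome sets $\Sigma^0_2$, hence $\Delta^0_2$. Conversely, cover $\{0,1\}^\omega$ with closed sets $C_0,C_1,\dots$ on each of which $v$ is constant, and mark $\gamma$ with the outcome of the first $C_i$ that contains a play through $\gamma$.

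So consider the regular family with $\Gamma:=A\times O$, all arities equal to $2$, all trees allowed, and $W_x$ stating that the marks are eventually $x$. By Theorem~\ref{thm:families} it is decidable whether all its members have an SPE, and if not, some Muller member has none. In the graph of a Muller member the mark is constant on every reachable cycle, so it changes a bounded number of times along the plays. The outcome sets are therefore finite Boolean combinations of open sets. Thus 2 implies 1, and the converse is clear.
\end{proof}

\noindent One may hope that the difference hierarchy always suffices as a test. Proposition~\ref{prop:gap} below shows that it does not, already when the family is given by one small graph.

\begin{proposition}\label{prop:gap}
Four players $a,b,c,d$ play on the graph below, with the payoffs in the table. A player who moves to an outcome is said to stop. The plays in which nobody stops are to be given the outcome $x_a$ or $x_b$.

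\begin{center}
\begin{tikzpicture}[baseline=(a.base)]
  \node (s) at (-1.5,0) {start};
  \node (d) at (0,0) {$d$};
  \node (a) at (1.5,0) {$a$};
  \node (b) at (3,0) {$b$};
  \node (c) at (1.5,-1.3) {$c$};
  \node (yd) at (0,1) {$y_d$};
  \node (ya) at (1.5,1) {$y_a$};
  \node (yb) at (3,1) {$y_b$};
  \node (w) at (3,-1.3) {$y_c$};
  \draw[->] (s) -- (d);
  \draw[->] (d) -- (a);
  \draw[->] (a) -- (b);
  \draw[->] (b) to[bend left=25] (d);
  \draw[->] (b) -- (c);
  \draw[->] (c) -- (d);
  \draw[->] (d) -- (yd);
  \draw[->] (a) -- (ya);
  \draw[->] (b) -- (yb);
  \draw[->] (c) -- (w);
\end{tikzpicture}
\qquad
$\begin{array}{c|cccccc}
 & y_a & y_b & y_c & y_d & x_a & x_b\\ \hline
a & 1&2&2&2&2&0\\
b & 2&1&0&2&0&2\\
c & 0&2&1&2&2&2\\
d & 0&0&0&0&1&1
\end{array}$
\end{center}
\begin{enumerate}
\item If the outcome sets lie in the difference hierarchy, the game has an SPE.
\item If $x_b$ is given to the plays that visit $c$ infinitely often, and $x_a$ to the other non-stopping plays, the game has no SPE.
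\end{enumerate}
\end{proposition}

\begin{proof}
1. Call a node of $d$ calm if all the non-stopping plays through it have the same outcome. The non-stopping plays through any node where the game is still running form a non-empty compact set, which is the union of two $\Sigma^0_2$ outcome sets. By the Baire category theorem the node has a calm descendant. Let us define a profile and check it region by region.

Strictly below a shortest calm node with outcome $x_a$, let $b$ stop and let the others continue. Every value is $y_b$, which is optimal for $a$ and $c$. Player $b$ can obtain only $y_b$ or $x_a$, and $d$ cannot prevent $b$ from stopping.

Strictly below a shortest calm node with outcome $x_b$, let $a$ and $c$ stop, let $d$ continue, and let $b$ move directly to $d$. At a node of $c$ the value is $y_c$. Only $c$ can change it, and he would get $y_a$. At the other nodes the value is $y_a$, which is optimal for $b$. From there $c$ never gets to move, $a$ can obtain only $y_a$ or $x_b$, and $d$ cannot prevent $a$ from stopping.

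At all remaining nodes, let $d$ stop, let $a$ and $c$ continue, and let $b$ move along a shortest path to a calm node. The value is $y_d$, which is optimal for $a$, $b$ and $c$. If $d$ keeps continuing, the play reaches a calm node and then $a$ or $b$ stops. So $d$ cannot gain either.

2. Assume that there is an SPE. No value is $x_a$ or $x_b$, since $b$ or $a$, respectively, would gain by stopping. For the same reason no node of $b$ has value $y_c$, and no node of $c$ has value $y_a$. So the nodes of $a$, $b$ and $d$ have their values in $\{y_a,y_b,y_d\}$.

Suppose that a node of $a$ has value $y_a$. The next node, owned by $b$, has value $y_a$ too, since $a$ would otherwise gain by continuing. So $b$ moves directly to $d$, who continues, and the next node of $a$ again has value $y_a$. By never stopping, $a$ thus avoids $c$ forever and obtains $x_a$, a contradiction. So $a$ never stops. Then $c$ never stops either, since continuing gives him $y_b$ or $y_d$.

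Suppose that a node of $b$ has value $y_b$. Its successor owned by $c$ has value $y_b$ too, since $b$ would otherwise gain by moving there. So $c$, $d$ and $a$ continue, and the next node of $b$ again has value $y_b$. By always moving to $c$, player $b$ obtains $x_b$, a contradiction. So $b$ never stops.

Therefore every value is $y_d$ and only $d$ ever stops. By never stopping he obtains $x_a$ or $x_b$, which is the final contradiction.
\end{proof}

\end{document}
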